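\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\CV}{Cov}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Face percolation on stationary tessellations:\\
a short proof of the covariance formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the black phase of face percolation on a stationary face-to-face
tessellation of $\R^d$. Last and Ochsenreither determined the asymptotic
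covariances of its intrinsic volumes in a growing polytopal window. We give a
short proof of their theorem. Each face receives a single weight, which
includes all boundary effects, and the formula follows from the law of total
covariance and dominated convergence. The argument needs only a second moment
condition, in place of their mixed third moment condition. The same scaling
argument yields the mean value formula and a short verification of all
hypotheses for the Poisson Voronoi tessellation.
\end{abstract}

\section{Introduction}

Let $X$ be a stationary face-to-face tessellation of $\R^d$, and fix
$n\in\{0,\dots,d\}$ and $p\in[0,1]$. In {\em $n$-percolation} the
$n$-dimensional faces of $X$ toss independent coins, each turning black with
probability $p$. A face of lower dimension is black if it lies in a black
$n$-face, and a face of higher dimension is black if it has no white $n$-face.
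The black faces form a random closed set $Z$. We observe $Z$ in a polytope
$W_t$ of volume $t$ and ask how the intrinsic volumes $V_i(Z\cap W_t)$
fluctuate as $t\to\infty$.

For planar Poisson Voronoi cells the percolation threshold is $1/2$ by
\cite{BR}, and for planar lattices the threshold was compared with a zero of
the mean Euler characteristic in \cite{NMW}. The general model is due to Last
and Ochsenreither \cite{LO}; see also \cite{O} for related work. Their main
result, \cite[Theorem 5.1]{LO}, writes the asymptotic covariances as a global
term plus a local Palm expectation. Its proof expands the second moments of
the boundary and of the interior contribution separately. In both expansions
it estimates how often a union of neighbouring cells meets $\partial W_t$, and
this leads to a mixed third moment condition.

Our aim is a simpler proof of this theorem. We do not separate the boundary
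from the interior before conditioning. Instead we write $V_i(Z\cap W_t)$ as one
weighted sum of colour indicators. The averaged conditional covariance given
$X$ is then an integral over the position of a pair of faces. After rescaling,
almost every position puts the pair entirely inside or entirely outside the
window, so dominated convergence gives the local term at once. No second
moments have to be expanded, no unions of cells appear, and the faces meeting
$\partial W_t$ need no estimate of their own. The dominating function is of
second order, so the theorem becomes slightly stronger.

The decomposition into relatively open faces is taken from \cite{LO}, where the
two terms of the law of total covariance also emerge, as the outcome of a
calculation. Rescaling the position of a particle is the classical way to
obtain densities \cite[Theorem 4.1.3]{SW}, and integral geometric bounds were
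used for covariances of Boolean models in \cite{HLS}. Our treatment of Poisson
Voronoi cells follows the second moment method of stabilization theory
\cite{BY,P}. No result of \cite{LO} is used in the proofs.

Section \ref{secnot} fixes the notation and states the standard facts we need.
Section \ref{secmean} contains two lemmas on the weights, which also give the
mean values. The main result is Theorem \ref{tmain} in Section \ref{secsecond}.
Section \ref{secPV} reproves \cite[Theorem 7.1]{LO} on the Poisson Voronoi
tessellation, without the Poincar\'e inequality, Voronoi flowers or
neighbourhoods of second order. The Appendix supplies a moment bound for that
section.

\section{Notation and preliminaries}\label{secnot}

\subsection{Palm calculus}

Let $\Xi$ be a stationary tessellation or point process. Let $\mu=\mu(\Xi)$ be
a simple point process that commutes with translations and has intensity
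$\gamma_\mu\in(0,\infty)$. Its Palm expectation $\BE^0_\mu$ is characterized by
the {\em refined Campbell theorem} \cite[Chapter 3]{SW}: for measurable
$T\ge0$,
\begin{align}\label{campbell}
\BE\sum_{x\in\mu}T(\Xi,x)=\gamma_\mu\BE^0_\mu\int T(\Xi+x,x)\dd x .
\end{align}
If $\nu$ is a second such process and $T(\Xi,x,y)\ge0$ is invariant under joint
translations, then the {\em mass-transport principle} says that
\begin{align}\label{mtp}
\gamma_\mu\BE^0_\mu\sum_{y\in\nu}T(\Xi,0,y)
=\gamma_\nu\BE^0_\nu\sum_{x\in\mu}T(\Xi,x,0).
\end{align}
Indeed, put $M(A,A'):=\BE\sum_{x\in\mu\cap A,\,y\in\nu\cap A'}T(\Xi,x,y)$ and
$Q:=[0,1)^d$. The two sides are $\sum_{z\in\Z^d}M(Q,Q+z)$ and
$\sum_{z\in\Z^d}M(Q-z,Q)$, and these agree term by term.

\subsection{Tessellations and face percolation}

We write $\cF(K)$ for the set of non-empty faces of a polytope $K$, including
$K$, and $\cF_k(K)$ for those of dimension $k$. The set of $k$-faces of the
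cells of $X$ is $X_k$. Unspecified sums over $F$ or $G$ run through
$X_0\cup\dots\cup X_d$. The relative interiors of these faces partition $\R^d$.
As in \cite{LO}, it is a standing assumption that the expected number of faces
meeting a bounded set is finite.

The Steiner point of a polytope lies in its relative interior. The Steiner
points of the $k$-faces form a point process with intensity $\gamma_k$ and Palm
expectation $\BE^0_k$. Under $\BE^0_k$, the face with Steiner point $0$ is
denoted by $F(0)$. Let $\cS(F)$ be the set of faces of $X$ that contain $F$ or
are contained in $F$, and put
$$
\cS_l(F):=\cS(F)\cap X_l,\qquad r(F):=|\cS_n(F)|.
$$
We abbreviate $\cS(F(0))$ and $\cS_l(F(0))$ to $\cS(0)$ and $\cS_l(0)$.

Let $\xi_F$ be the indicator that $F$ is black. If $\dim F\ge n$, then $F$ is
black when all members of $\cS_n(F)$ are black. If $\dim F<n$, then $F$ is
white when all members of $\cS_n(F)$ are white. Faces of black faces are black.
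For $F\in X_k$ we have $f(F):=\BE[\xi_F\mid X]=f^k_n(r(F),p)$, where
$$
f^k_n(r,p):=\I\{k<n\}(1-(1-p)^r)+\I\{k\ge n\}p^r .
$$
Next let $g(F,G):=\CV(\xi_F,\xi_G\mid X)$ for $F\in X_k$ and $G\in X_l$. Put
$r=r(F)$, $s=r(G)$ and $m=|\cS_n(F)\cap\cS_n(G)|$. If $m=0$, then $g(F,G)=0$ by
independence. If $m\ge1$, then $g(F,G)$ equals
\begin{align}\label{g}
g^{k,l,r,s}_{n,m}(p):=
\begin{cases}
p^{r+s-m}-p^{r+s},& k,l\ge n,\\
(1-p)^{r+s-m}-(1-p)^{r+s},& k,l<n,\\
p^r(1-p)^s,& l<n\le k,\\
(1-p)^rp^s,& k<n\le l.
\end{cases}
\end{align}
The first two lines come from the event that $r+s-m$ given coins all show a
prescribed colour. The last two hold because the face of higher dimension
cannot be black while the other is white. In all cases $0\le g(F,G)\le1$.

\subsection{Intrinsic volumes}

On convex bodies the intrinsic volume $V_i$ is non-negative, monotone,
translation invariant and homogeneous of degree $i$. It vanishes on $\emptyset$
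and on bodies of dimension less than $i$, and $V_0=1$ on non-empty bodies. We
put $V:=V_0+\dots+V_d$. For a finite family $\cS$ of polytopes, $V_i(\cS)$ and
$V(\cS)$ denote the sums over its members.

We use two classical facts. First, $V_i$ has an additive extension to finite
unions of relatively open polytopes, and
\begin{align}\label{relint}
V_i(\relint K)=(-1)^{i+\dim K}V_i(K)=:v_i(K)
\end{align}
for every polytope $K$; see \cite{G} and \cite[Section 14.4]{SW}. Second, for a
convex body $K$ and a ball $B$, the principal kinematic formula
\cite[Theorem 5.1.3]{SW} reads
\begin{align}\label{kin}
\int V_i((K+x)\cap B)\dd x=\sum_{m=i}^d c_{i,m}V_m(K)V_{d+i-m}(B),
\end{align}
with positive constants $c_{i,m}$ depending only on $d,i,m$.

\section{Mean value analysis}\label{secmean}

Fix a polytope $W$ of volume one with $0\in\inter W$, and a closed ball
$B=B(0,b)\supset W$. For $U\subset\R^d$ and $t\ge1$ put $U_t:=t^{1/d}U$. The
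letter $c$ denotes constants depending only on $d$ and $W$. The following is
the density formula of \cite[Theorem 3.1]{LO}, without the second moment
condition imposed there.

\begin{theorem}\label{tmean}
For $i\in\{0,\dots,d\}$,
$$
\lim_{t\to\infty}t^{-1}\BE V_i(Z\cap W_t)
=\sum_{k=i}^d(-1)^{i+k}\gamma_k\BE^0_k\big[f(F(0))V_i(F(0))\big].
$$
\end{theorem}

This theorem and the main theorem rest on the same two lemmas. The
{\em weight} of a polytope $F$ is
\begin{align}\label{w}
w_{i,t}(F):=\sum_{U\in\cF(W)}(-1)^{i+\dim(F\cap U_t)}V_i(F\cap U_t),
\end{align}
where empty intersections contribute zero. It is immediate that
\begin{align}\label{wprop}
|w_{i,t}(F)|\le cV_i(F\cap W_t)\le cV(F),\qquad
w_{i,t}(F)=v_i(F)\ \text{ if }F\subset\inter W_t .
\end{align}

\begin{lemma}\label{lrep}
Fix $t$. Almost surely, $\dim(F\cap W_t)=\dim F$ for all faces $F$ meeting
$W_t$, and
$$
V_i(Z\cap W_t)=\sum_F\xi_F\,w_{i,t}(F).
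$$
\end{lemma}

{\em Proof.} Let $K$ be a polytope and $U\in\cF(W)$. Then $K+x$ meets $U_t$ iff
$x\in U_t-K$, and their relative interiors meet iff $x\in\relint(U_t-K)$. These
two sets differ by a Lebesgue null set. By \eqref{campbell}, almost surely
every face $F$ meeting $U_t$ therefore satisfies
$\relint F\cap\relint U_t\ne\emptyset$, in which case this set is
$\relint(F\cap U_t)$. The choice $U=W$ gives the first claim. For the second,
partition $Z\cap W_t$ into the sets $\relint F\cap\relint U_t$ with $F$ black
and $U\in\cF(W)$, and apply \eqref{relint}.\qed

\begin{lemma}\label{lav}
For polytopes $F,G$ we have $t^{-1}\int|w_{i,t}(F+x)|\dd x\le cV(F)$ and, as
$t\to\infty$,
$$
\frac1t\int w_{i,t}(F+x)\dd x\to v_i(F),\qquad
\frac1t\int w_{i,t}(F+x)\,w_{j,t}(G+x)\dd x\to v_i(F)v_j(G).
$$
\end{lemma}

{\em Proof.} The bound follows from \eqref{wprop} and from \eqref{kin} for the
ball $B_t\supset W_t$, since $V_{d+i-m}(B_t)\le tV_{d+i-m}(B)$ for $m\ge i$.

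For the limits substitute $x=t^{1/d}u$, which removes the factor $1/t$. If
$u\notin\partial W$, then for large $t$ the set $(F\cup G)+x$ lies in
$\inter W_t$ or misses $W_t$, according as $u\in W$ or $u\notin W$. So the
integrands tend to $\I\{u\in W\}$ times the asserted limits. By \eqref{wprop}
they are bounded uniformly in $t$ and vanish for $|u|>b+\max_{y\in F}|y|$.
Dominated convergence applies, and $W$ has volume one.\qed

\bigskip

{\em Proof of Theorem \ref{tmean}.} By \eqref{campbell} and \eqref{kin} with
$i=0$, the standing assumption gives $\BE^0_kV(F(0))<\infty$. By Lemma
\ref{lrep} and \eqref{campbell},
$$
t^{-1}\BE V_i(Z\cap W_t)=\sum_{k=0}^d\gamma_k
\BE^0_k\Big[f(F(0))\,\frac1t\int w_{i,t}(F(0)+x)\dd x\Big].
$$
Now use Lemma \ref{lav} and dominated convergence.\qed

\section{Second order properties of face percolation}\label{secsecond}

We now turn to the asymptotic covariances
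\begin{align}\label{sigma}
\sigma_{i,j}(p):=\lim_{t\to\infty}t^{-1}\CV(V_i(Z\cap W_t),V_j(Z\cap W_t)).
\end{align}
The hypotheses concern the following functionals of $X$, in which $U\ne W$ is a
face of $W$ and $r\ge1$:
\begin{align*}
A_{i,k}(t)&:=\sum_{F\in X_k}f(F)V_i(F\cap W_t),\\
Y^U_{i,k,r}(t)&:=\sum_{F\in X_k}\I\{r(F)=r\}(-1)^{\dim(F\cap U_t)}V_i(F\cap U_t).
\end{align*}
As in \cite{LO}, we require for all $i,j,k,l$ and $U$ that the finite limits
\begin{align}\label{rho}
\rho^{k,l}_{i,j}(p):=\lim_{t\to\infty}t^{-1}\CV(A_{i,k}(t),A_{j,l}(t))
\end{align}
exist and that
\begin{align}\label{bdry}
\lim_{t\to\infty}t^{-1/2}\sum_{r=1}^\infty\sqrt{\BV Y^U_{i,k,r}(t)}=0 .
\end{align}
The third hypothesis of \cite{LO} is
\begin{align}\label{third}
\BE^0_n\big[V_i(\cS_k(0))^2V_j(\cS_d(0))\big]<\infty,\qquad i,j,k\in\{0,\dots,d\}.
\end{align}
We only need
\begin{align}\label{second}
\BE^0_n\big[V(\cS(0))^2\big]<\infty,
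\end{align}
which follows from \eqref{third} with $j=0$ because $V_0(\cS_d(0))\ge1$. Thus
the next result contains \cite[Theorem 5.1]{LO}. To state it, let
$\cS^{m,s}_l(0)$ be the set of all $G\in X_l$ with $r(G)=s$ and
$|\cS_n(0)\cap\cS_n(G)|=m$.

\begin{theorem}\label{tmain}
Suppose that the limits \eqref{rho} exist and that \eqref{bdry} and
\eqref{second} hold. Then, for $i,j\in\{0,\dots,d\}$, the limit \eqref{sigma}
exists and
\begin{align*}
\sigma_{i,j}(p)={}&\sum_{k=i}^d\sum_{l=j}^d(-1)^{i+j+k+l}\bigg(\rho^{k,l}_{i,j}(p)\\
&+\sum_{r,s=1}^\infty\sum_{m=1}^{\min(r,s)}g^{k,l,r,s}_{n,m}(p)\,\gamma_k
\BE^0_k\big[V_i(F(0))V_j(\cS^{m,s}_l(0))\I\{|\cS_n(0)|=r\}\big]\bigg).
\end{align*}
\end{theorem}

{\em Proof.} Put $M_i:=\sum_Ff(F)w_{i,t}(F)$. By Lemma \ref{lrep} and the law
of total covariance,
\begin{align}\label{total}
\CV(V_i(Z\cap W_t),V_j(Z\cap W_t))
=\CV(M_i,M_j)+\BE\sum_{F,G}g(F,G)\,w_{i,t}(F)w_{j,t}(G).
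\end{align}
The bounds below, taken with $j=i$, show that both terms on the right are
finite for large $t$. This gives the square integrability needed for
\eqref{total}.

In the first term we separate the summand $U=W$ of \eqref{w}. By the first
claim of Lemma \ref{lrep},
$$
M_i=\sum_{k=i}^d(-1)^{i+k}A_{i,k}(t)
+(-1)^i\sum_{U\ne W}\sum_{k=0}^d\sum_{r=1}^\infty f^k_n(r,p)\,Y^U_{i,k,r}(t).
$$
The series converges absolutely in $L^1$ by the standing assumption, so it can
be centred term by term. Since $0\le f^k_n\le1$, Minkowski's inequality and
\eqref{bdry} show that the second part has standard deviation $o(\sqrt t)$. By
\eqref{rho} the first part has standard deviation $O(\sqrt t)$. Hence, by the
Cauchy-Schwarz inequality,
\begin{align}\label{global}
t^{-1}\CV(M_i,M_j)\to\sum_{k=i}^d\sum_{l=j}^d(-1)^{i+j+k+l}\rho^{k,l}_{i,j}(p).
\end{align}

By \eqref{campbell}, the second term of \eqref{total}, divided by $t$, is
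\begin{align}\label{local}
\sum_{k=0}^d\gamma_k\BE^0_k\sum_Gg(F(0),G)\,
\frac1t\int w_{i,t}(F(0)+x)\,w_{j,t}(G+x)\dd x .
\end{align}
By Lemma \ref{lav} the normalized integral tends to $v_i(F(0))v_j(G)$. By the
same lemma and \eqref{wprop} it is at most $cV(F(0))V(G)$, even with absolute
values inside. Moreover, $g(F,G)\le1$, and $g(F,G)=0$ unless $G\in\cS(H)$ for
some $H\in\cS_n(F)$. Thus \eqref{mtp} and \eqref{second} give
\begin{align*}
\sum_{k=0}^d\gamma_k\BE^0_k\sum_Gg(F(0),G)V(F(0))V(G)
&\le\sum_{k=0}^d\gamma_k\BE^0_k\sum_{H\in\cS_n(0)}V(F(0))V(\cS(H))\\
&=\gamma_n\BE^0_n\big[V(\cS(0))^2\big]<\infty .
\end{align*}
This justifies the use of \eqref{campbell} for a signed sum, and by dominated
convergence \eqref{local} tends to
$$
\sum_{k=0}^d\gamma_k\BE^0_k\sum_Gg(F(0),G)\,v_i(F(0))\,v_j(G).
$$
Sort this absolutely convergent expression by the values of $l,r,s,m$ in
\eqref{g}, noting that the terms with $k<i$ or $l<j$ vanish. Adding
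\eqref{global} gives the assertion.\qed

\begin{remark}\rm
Condition \eqref{second} is strictly weaker than \eqref{third}. For $d=n=1$ it
asks for a finite second moment of the length of the typical cell, whereas
\eqref{third} asks for a finite third moment.
\end{remark}

\section{Poisson Voronoi percolation}\label{secPV}

Let $X$ be the Voronoi tessellation of a stationary Poisson process $\eta$ of
intensity $\gamma>0$. From now on $c$ may also depend on $\gamma$. Write $C(x)$
for the cell of $x$ with respect to $\eta\cup\{x\}$, and $C(x|y)$ for the cell
of $x$ with respect to $\eta\cup\{x,y\}$.

Almost surely $X$ is face-to-face and normal \cite[Section 10.2]{SW}. Each
$k$-face $F$ lies in exactly $d-k+1$ cells, and the faces containing $F$ are
the intersections of these cells. Hence $r(F)=\binom{d-k+1}{n-k}$ for $k<n$,
while $r(F)=|\cF_n(F)|$ for $k\ge n$. In particular $r(F)$ and $f(F)$ are
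functions of the polytope $F$ alone. For a polytope $K$ we may therefore define
$$
\Phi_{i,k}(K):=\sum_{F\in\cF_k(K)}f(F)V_i(F),\qquad h(K):=|\cF(K)|\,V(K)\ge1 .
$$
For translation invariant functions $\varphi,\psi$ of polytopes put
\begin{align*}
\Gamma(\varphi,\psi):={}&\gamma\,\BE[\varphi(C(0))\psi(C(0))]\\
&+\gamma^2\int\big(\BE[\varphi(C(z|0))\psi(C(0|z))]
-\BE\varphi(C(0))\,\BE\psi(C(0))\big)\dd z .
\end{align*}
The following is \cite[Theorem 7.1]{LO}.

\begin{theorem}\label{tPV}
Conditions \eqref{bdry} and \eqref{third} hold for the Poisson Voronoi
tessellation. The limits \eqref{rho} exist, and
$$
(d-k+1)(d-l+1)\,\rho^{k,l}_{i,j}(p)=\Gamma(\Phi_{i,k},\Phi_{j,l}).
$$
\end{theorem}

Both \eqref{rho} and \eqref{bdry} will follow from one analogue of Lemma
\ref{lav}.

\begin{lemma}\label{lPV}
For $t\ge1$ let $\varphi_t,\psi_t$ be measurable functions of a polytope $K$,
bounded in absolute value by $h(K)^3\I\{K\cap W_t\ne\emptyset\}$. Suppose that
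for $K\subset\inter W_t$ they agree with fixed translation invariant functions
$\varphi,\psi$. Then
$$
t^{-1}\CV\Big(\sum_{K\in X_d}\varphi_t(K),\sum_{K\in X_d}\psi_t(K)\Big)
$$
is bounded in absolute value by a constant depending only on $d,\gamma,W$, and
it converges to $\Gamma(\varphi,\psi)$.
\end{lemma}

{\em Proof.} Write $x=t^{1/d}u$. By the Mecke formula
\cite[Corollary 3.2.3]{SW} and stationarity, the normalized covariance equals
$\gamma\int\alpha_t(u)\dd u+\gamma^2\iint\beta_t(u,z)\dd z\dd u$, where
\begin{align*}
\alpha_t(u)&:=\BE[\varphi_t(C(0)+x)\psi_t(C(0)+x)],\\
\beta_t(u,z)&:=\BE[\varphi_t(C(z|0)+x)\psi_t(C(0|z)+x)]
-\BE\varphi_t(C(z)+x)\,\BE\psi_t(C(0)+x).
\end{align*}
Let $R:=\max_{y\in C(0)}|y|$ and $q(s):=\BP(R\ge s)^{1/4}$. By Lemma \ref{lA},
$q$ decays faster than any power, and $h$ has uniformly bounded moments of each
order on all the cells above. If $C(0)+x$ or its subset $C(0|z)+x$ meets $W_t$,
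then $R\ge|u|-b$. So H\"older's inequality bounds $|\alpha_t(u)|$,
$\BE|\varphi_t(C(0)+x)|$ and $\BE|\psi_t(C(0)+x)|$ by $c\,q(|u|-b)$.

To bound $\beta_t$, take an independent copy $\eta'$ of $\eta$ and the
half-space $\Pi:=\{y:|y|<|y-z|\}$. The Poisson processes
$$
\eta_1:=(\eta\cap\Pi)\cup(\eta'\setminus\Pi),\qquad
\eta_2:=(\eta'\cap\Pi)\cup(\eta\setminus\Pi)
$$
are independent. Let $C_1$ be the cell of $0$ in $\eta_1\cup\{0\}$ and $C_2$
the cell of $z$ in $\eta_2\cup\{z\}$. Then
$$
\beta_t(u,z)=\BE\big[\varphi_t(C(z|0)+x)\psi_t(C(0|z)+x)
-\varphi_t(C_2+x)\psi_t(C_1+x)\big].
$$
Suppose a cell lies in the open ball of radius $\varrho$ around its nucleus.
Adding or deleting points at distance at least $2\varrho$ from the nucleus does
not change the cell within that ball and so, by convexity, does not change it
at all. Take $\varrho=|z|/4$. Outside an event $D$ with
$\BP(D)\le2q(|z|/4)^4$ we get $C_1=C(0|z)$ and $C_2=C(z|0)$, and the two
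products cancel. Each product, restricted to $D$, is bounded by four factors:
two values of $h^3$, the indicator of $D$, and the indicator that the shifted
cell of $0$ meets $W_t$. H\"older's inequality with four equal exponents gives
$$
|\beta_t(u,z)|\le c\,q(|z|/4)\,q(|u|-b).
$$

These bounds are integrable and do not depend on $t$, which proves the first
claim. Applied to $|\varphi_t|$ and $|\psi_t|$, they also show that both sums
are square integrable, which justifies the initial identity. Finally, fix $z$
and $u\notin\partial W$. Each shifted cell eventually lies in $\inter W_t$ if
$u\in W$, and eventually misses $W_t$ otherwise. Dominated convergence, first
in the expectations and then in $(u,z)$, gives the limit.\qed

\bigskip

{\em Proof of Theorem \ref{tPV}.} The first moment bound in the preceding
proof, for $\varphi_t(K)=h(K)\I\{K\cap W_t\ne\emptyset\}$, verifies the
standing assumption. By normality, summing
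$\sum_{F\in\cF_k(K)}f(F)V_i(F\cap W_t)$ over all cells $K$ gives
$(d-k+1)A_{i,k}(t)$. Lemma \ref{lPV} thus yields \eqref{rho} and the asserted
formula.

For \eqref{bdry}, fix $r$ and $U\ne W$ and take
$$
\varphi_t(K)=\psi_t(K)=4^{-d-1}r^2\sum_{F\in\cF_k(K)}
\I\{r(F)=r\}(-1)^{\dim(F\cap U_t)}V_i(F\cap U_t).
$$
Since $r(F)\le2^{d+1}h(K)$ for all $F\in\cF(K)$, Lemma \ref{lPV} applies with
$\varphi=\psi=0$. Hence $(t^{-1}\BV Y^U_{i,k,r}(t))^{1/2}$ is at most
$cr^{-2}$ and tends to zero. Dominated convergence in $r$ gives \eqref{bdry}.

Every member of $\cS_k(0)$ is a face of one of the at most $d+1$ cells in
$\cS_d(0)$. So the product in \eqref{third} is at most
$(d+1)^2\sum_{K\in\cS_d(0)}h(K)^3$. The Palm version of $\eta$ is
$\eta\cup\{0\}$, and therefore \eqref{mtp} gives
$$
\gamma_n\BE^0_n\sum_{K\in\cS_d(0)}h(K)^3
=\gamma\,\BE\big[|\cF_n(C(0))|\,h(C(0))^3\big]\le\gamma\,\BE h(C(0))^4 .
$$
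This is finite by Lemma \ref{lA}.\qed

\appendix
\section{Appendix}

We keep the notation of Section \ref{secPV}. The cone argument below is
standard; compare \cite[Section 3]{FPY}.

\begin{lemma}\label{lA}
We have $\BP(R>s)\le c\exp(-s^d/c)$ for $s\ge0$. There is a random variable $L$
with finite moments of all orders such that $h(C(0))\le L$ and $h(C(0|z))\le L$
for all $z\ne0$.
\end{lemma}

{\em Proof.} Cover $\R^d$ by finitely many cones with apex $0$, non-empty
interior and angular diameter at most $\pi/3$. If $x\in\eta$ and $y$ lie in the
same cone and $|y|>|x|>0$, then $|y-x|^2\le|y|^2-|x||y|+|x|^2<|y|^2$, so
$y\notin C(0)$. Thus $R>s$ forces one of the cones to contain no point of
$\eta\cap B(0,s)$. This gives the tail bound.

The number $N:=|\eta\cap B(0,2R)|$ has all moments, since for $a\ge1$
$$
\BE N^a\le\sum_{m=1}^\infty\big(\BE|\eta\cap B(0,2m)|^{2a}\big)^{1/2}\,
\BP(R\ge m-1)^{1/2}<\infty .
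$$
Both $C(0)$ and $C(0|z)$ lie in $B(0,R)$. Each of their facets lies in the
bisector of $0$ and a point of $(\eta\cup\{z\})\cap B(0,2R)$, so each cell has
at most $N+1$ facets. A proper face is an intersection of at most $d$ facets.
Hence we can take $L:=(N+2)^d\,V(B(0,R))$.\qed

\end{document}
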